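# On Markov traces for Temperley–Lieb algebras of arbitrary Coxeter type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Markov trace on the Temperley–Lieb quotient of the Hecke algebra of an arbitrary Coxeter group. We show that it computes the leading Kazhdan–Lusztig coefficient $\mu(x,y)$ whenever $x$ and $y$ are star reducible. We determine the simply laced graphs for which Green's formula in type $E_n$ holds for all fully commutative elements. We also prove that every star reducible Coxeter group has a generalized Jones trace, and we disprove Green's conjecture that every Coxeter group has one.

## 1. Introduction

Jones [14] studied a Markov trace on the Temperley–Lieb quotients of the Hecke algebras of type $A$. Graham [9] defined an analogous quotient $\theta:\mathcal H(X)\to TL(X)$ for every Coxeter graph $X$. It has a monomial basis $\{b_w\}$ indexed by the set $W_c$ of fully commutative elements.

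Let $\mu(x,y)$ be the coefficient of $q^{(\ell(y)-\ell(x)-1)/2}$ in the Kazhdan–Lusztig polynomial $P_{x,y}(q)$. Put $\tilde\mu(x,y)=\mu(x,y)+\mu(y,x)$ and $v^2=q$. Green [12] proved that the tower $TL(E_n)$ has a unique Markov trace, and that for $x,y\in W_c$ the coefficient of $v^{-1}$ in the trace of $b_xb_{y^{-1}}$ is $\tilde\mu(x,y)$.

Green deduces this from a criterion [11, Theorem 7.10] with three hypotheses. The first is that $X$ is bipartite. The second, Property B, asks for a *generalized Jones trace* (see §7). It is established in types $A$, $B$, $D$, $E$, $H$ and $I$ (see [11, Remark 2.5] and [12]), and is conjectured in [11, §2] to hold for all Coxeter groups.

To state the third, call $w\in W_c$ *star reducible* if length-decreasing star operations take it to a product of commuting generators. Let $W_r$ be the set of such elements. The third hypothesis, Property F, is that $W_r=W_c$. Graphs with this property are also called star reducible, and they form a short list [10].

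Our main result makes no assumption on the graph.

**Theorem 1.1.** *Let $X$ be any Coxeter graph. The Markov trace $\operatorname{tr}$ on $TL(X)$ given by Definition 5.3 satisfies*
$$\operatorname{tr}\big(\theta(C'_xC'_{y^{-1}})\big)=\delta_{x,y}+\tilde\mu(x,y)\,v^{-1}+O(v^{-2})$$
*for all $x,y\in W_r$. Here $C'_w$ is the Kazhdan–Lusztig basis element and $\delta_{x,y}$ is the Kronecker delta.*

Proposition 4.3 gives a closed formula for $\theta(C'_w)$ when $w\in W_r$; for simply laced $X$ it is just $b_w$. The left side can therefore be evaluated without the Kazhdan–Lusztig recursion. Taking $X=E_n$ recovers Green's theorem.

The next result gives the exact range of Green's formula among simply laced graphs.

**Theorem 1.2.** *For a connected simply laced graph $X$, the following are equivalent.*

(i) *There is a trace on $TL(X)$ whose value on $b_xb_{y^{-1}}$ has $\tilde\mu(x,y)$ as its coefficient of $v^{-1}$, for all $x,y\in W_c$.*

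(ii) *The trace $\operatorname{tr}$ has this property.*

(iii) *$X$ is of type $A_n$, $D_n$, $E_n$ or $\widetilde E_6$, or is a cycle of odd length, or is a complete graph.*

Finally, we settle the conjecture on Property B.

**Theorem 1.3.**

(i) *If $X$ is star reducible and has $n$ vertices, then $(1+v^{-2})^n\operatorname{tr}$ is a generalized Jones trace. Thus Property F implies Property B.*

(ii) *Property B fails if $X$ has a full subgraph that is a star with six edges labelled $3$, or a star with one edge labelled $3$ and three edges labelled at least $4$.*

We use no diagram calculus. Instead we regard $TL(X)$ as a quotient of a right-angled Hecke algebra, and bound $\operatorname{tr}$ above by the standard trace of that algebra. This bound and a matching lower bound are proved in §6. The theorems are proved in §7.

## 2. Traces and Markov traces

Let $\mathcal A=\mathbb Z[v,v^{-1}]$, $\delta=v+v^{-1}$ and $K=\mathbb Q((v^{-1}))$. We write $O(v^{-k})$ for an element of $v^{-k}\mathbb Q[[v^{-1}]]$. We order $K$ by calling a series positive if the coefficient of its highest power of $v$ is positive. For example, $0<\delta^{-1}<v^{-1}$. Algebras and traces are over $K$, except in the discussion of Property B.

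**Definition 2.1.** Let $R$ be an algebra with generators $b_s$ $(s\in S)$. A *Markov trace with parameter $z$* is a linear map $\phi:R\to K$ such that

(i) $\phi(1)=1$;

(ii) $\phi(hb_s)=z\phi(h)$ whenever $h$ lies in the subalgebra generated by the $b_t$ with $t\ne s$;

(iii) $\phi(hh')=\phi(h'h)$ for all $h,h'$.

This is the formulation of Seifert [18] and Gomi [8]; see also Rouquier [17]. Those papers concern Hecke algebras of finite Coxeter groups. For towers, one usually imposes (ii) only for the newest generator, as in [7, 12, 14]. A version for the affine Temperley–Lieb tower is studied in [1].

On $TL(X)$ we always take $z=\delta^{-1}$, as in [12].

## 3. The algebras $TL(X)$

Let $X$ be a Coxeter graph with finite vertex set $S$, labels $m(s,t)$ and Coxeter group $W$. We call $s$ and $t$ *adjacent* if $3\le m(s,t)\le\infty$. The left and right descent sets of $w$ are $\mathcal L(w)$ and $\mathcal R(w)$.

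The Hecke algebra $\mathcal H$ has bases $\widetilde T_w=v^{-\ell(w)}T_w$ and
$$C'_w=\sum_y v^{\ell(y)-\ell(w)}P_{y,w}(v^2)\widetilde T_y .$$
Let $*$ be the antiautomorphism fixing each $C'_s=\widetilde T_s+v^{-1}$. Let $\tau(h)$ be the coefficient of $\widetilde T_1$ in $h$.

**Proposition 3.1.**

(i) *If $s\in\mathcal L(w)$ then $C'_sC'_w=\delta C'_w$. Otherwise $C'_sC'_w=\sum_{z:\,s\in\mathcal L(z)}\tilde\mu(z,w)C'_z$.*

(ii) *If $s\in\mathcal L(y)\setminus\mathcal L(x)$ and $\mu(x,y)\neq0$, then $y=sx$; similarly on the right. If $x<y$ and $\ell(y)=\ell(x)+1$, then $\mu(x,y)=1$.*

(iii) *The map $\tau$ is a $*$-invariant Markov trace with parameter $v^{-1}$ for the generators $C'_s$, and*
$$\tau(C'_xC'_{y^{-1}})=\delta_{x,y}+\tilde\mu(x,y)v^{-1}+O(v^{-2}).$$

(iv) *The $P_{y,w}$ and the structure constants of the basis $\{C'_w\}$ have nonnegative coefficients.*

*Proof.* Parts (i) and (ii) are in [15]. Part (iii) follows from the standard identity $\tau(\widetilde T_x\widetilde T_{y^{-1}})=\delta_{x,y}$. Part (iv) is the theorem of Elias and Williamson [5]. ∎

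Define Chebyshev polynomials by $U_0=1$, $U_1=\xi$ and $U_{n+1}=\xi U_n-U_{n-1}$, so that
$$U_n=\sum_j(-1)^j\binom{n-j}{j}\xi^{n-2j}.$$
For a polynomial $f$ and adjacent $s,t$, let $f^{s,t}$ be obtained by replacing $\xi^i$ with the product $b_sb_tb_s\cdots$ of $i+1$ factors.

By [10, Proposition 2.6], $TL(X)$ has generators $b_s=\theta(C'_s)$ and defining relations
$$b_s^2=\delta b_s,\qquad b_sb_t=b_tb_s\ \text{ if } m(s,t)=2,\qquad U^{s,t}_{m-1}=0\ \text{ if } 3\le m=m(s,t)<\infty .$$
For a word $u$ in $S$, let $b(u)$ be the corresponding product of generators. For $w\in W_c$, we have $b_w=b(u)$ for any reduced word $u$ of $w$.

Let $X_\infty$ be the graph obtained by relabelling every edge of $X$ with $\infty$. Its Hecke algebra $\mathcal H_\infty=TL(X_\infty)$ is defined by the first two relations alone. We write $\tau_\infty$ and $\tilde\mu_\infty$ for $\tau$ and $\tilde\mu$ in type $X_\infty$.

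Each $U_n^{s,t}$ is a Kazhdan–Lusztig basis element of $\mathcal H_\infty$. Reduced words identify $W_c$ with a subset of $W(X_\infty)$, preserving lengths and descent sets. We regard traces on $TL(X)$ as traces on $\mathcal H_\infty$.

We will need the Clebsch–Gordan formula
$$U_aU_b=U_{|a-b|}+U_{|a-b|+2}+\cdots+U_{a+b}.\tag{1}$$
Modulo $U_{m-1}$ we have $U_{m-1+i}\equiv-U_{m-1-i}$. Hence, if $a,b\le m-2$, the terms of (1) with index greater than $2m-4-a-b$ cancel modulo $U_{m-1}$. We call the remaining terms the *truncation* of (1). The truncation contains $U_{|a-b|}$, and all its indices are at most $m-2$. For $m=\infty$ it is the whole sum.

Now let $w\in W_c$, let $t\in\mathcal L(w)$, and let $s$ be adjacent to $t$. Then $s\notin\mathcal L(w)$. The left *star operations* for $\{s,t\}$ are
$$w^+=sw\ \text{ if } t\notin\mathcal L(sw),\qquad w^-=tw\ \text{ if } s\in\mathcal L(tw).$$
They are otherwise undefined, and a term involving an undefined element is zero. When defined, $w^\pm$ lies in $W_c$ [11, Lemma 4.6]. The passage from $w$ to $w^-$, or its right-handed analogue, is a *star reduction*.

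By Proposition 3.1 (i) and (ii),
$$C'_sC'_w=C'_{w^+}+C'_{w^-}+\sum_{z:\ s,t\in\mathcal L(z)}\tilde\mu(z,w)C'_z .\tag{2}$$
Each $C'_z$ in the last sum is killed by $\theta$. Indeed, $\sum_{x\in\langle s,t\rangle}T_x$ lies in $\ker\theta$ and acts on $C'_z$ by a nonzero scalar.

**Lemma 3.2** (Lusztig [16, §10]). *Let $x,y\in W_c$, and let $s\in\mathcal L(x)$ and $t\in\mathcal L(y)$ be adjacent. Then*
$$\tilde\mu(x^+,y)+\tilde\mu(x^-,y)=\tilde\mu(x,y^+)+\tilde\mu(x,y^-).$$

*Proof.* Both $\tau(C'_tC'_xC'_{y^{-1}})$ and $\tau(C'_x(C'_sC'_y)^*)$ equal $\delta\,\tau(C'_xC'_{y^{-1}})$. Expand them by (2) and compare coefficients of $v^{-1}$. The two sums over $z$ contribute equally. ∎

From now on, a *letter* of a word means an individual occurrence, and its *label* is the corresponding element of $S$.

**Lemma 3.3.** *The set $W_r$ is closed under star operations.*

*Proof.* Since $(w^+)^-=w$, we need only treat reductions. We use induction on length. Suppose that reductions $w\to w_1$ and $w\to w_2$ delete different letters $p_1$ and $p_2$, and that $w_2\in W_r$. For each $i$, some reduced word for $w$ begins with $p_iq_i$ or ends with $q_ip_i$, where the two labels are adjacent.

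If $q_1\ne p_2$ and $q_2\ne p_1$, each reduction remains available after the other. Their common result lies in $W_r$ by induction, so $w_1\in W_r$.

Otherwise, up to symmetry, a reduced word begins with $p_1p_2$. Then $p_2$ must be deleted on the right, and $q_2=p_1$. So another reduced word ends with $p_1p_2$. Hence no other letter has a label equal or adjacent to theirs. The elements $w_1$ and $w_2$ then differ only in an isolated letter, which takes part in no star reduction. Again $w_1\in W_r$. ∎

## 4. Words and necklaces

A *necklace* is a word up to rotation and commutation. The following notions apply to both words and necklaces, and are unaffected by commutations.

Let $p$ and $p'$ be successive letters with label $s$. The *gap* from $p$ to $p'$ is the set of letters between them whose labels are adjacent to $s$. A letter is *single* if no other letter has its label. In a necklace, gaps are read cyclically, so a single letter has one gap, running from the letter to itself.

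A letter $q$ is a *middle* if some gap equals $\{q\}$. Such a gap is a *frame* of $q$. A frame contains no second letter with the label of $q$, and so:

$(\ast)$ If $q$ has a frame from $p$ to $p'$, then any gap ending at $q$ contains $p$, and any gap starting at $q$ contains $p'$.

Two middles are *linked* if one is an end of a frame of the other. By $(\ast)$, each is then an end of every frame of the other. So the middles linked to $q$ can be read off from any one frame of $q$.

For $n\ge2$, an *$n$-chain* is a sequence of letters $p_0,\dots,p_n$ in which each interior letter $p_i$ has a frame from $p_{i-1}$ to $p_{i+1}$. The letters must be distinct, except that $p_0=p_n$ is allowed in a necklace. The labels alternate between two generators $s$ and $t$. The chain is a *braid* if $n=m(s,t)-1$.

In these terms, Stembridge's criterion [19, Proposition 3.3] says that a word is a reduced word of an element of $W_c$ if and only if it has no empty gap and no braid.

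Let $G$ be a set of middles, whose members we call *marked*. A *run* of $G$ is a connected component of $G$ under linking. Following frames in both directions shows that there are two possibilities:

- The run is the interior of a chain with unmarked ends. The chain is unique if the run has more than one letter.
- The frames close up, and we call the run *closed*. It then consists of the letters of $(st)^k$ in a necklace $(st)^ku$, where no label in $u$ is equal or adjacent to $s$ or $t$.

We call $G$ *admissible* if each run is the interior of an $n$-chain with $n\le m(s,t)-1$, where $s,t$ are the labels of the chain.

**Definition 4.1.** For a word $u$ and a set $G$ of middles, put
$$b(u,G)=\sum_D(-\delta^{-1})^{|D|}\,b(u\setminus D)\in\mathcal H_\infty ,$$
where $D$ runs over the subsets of $G$ containing no two linked letters. For a necklace, the same formula defines an element of $F=\mathcal H_\infty/[\mathcal H_\infty,\mathcal H_\infty]$.

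When $G$ is the set of all middles of a word $u$, we write $\beta_u=b(u,G)$. This defines $\beta_w$ for $w\in W_c$. If $X$ is simply laced, then $w$ has no middles and $\beta_w=b_w$.

**Lemma 4.2.** *Suppose that $G$ has no closed run, and choose a chain for each run.*

(i) *The element $b(u,G)$ is a power of $\delta$ times a product consisting of generators and one factor $U_n^{s,t}$ for each chosen $n$-chain. Conversely, any such product has the form $b(u,G)$.*

(ii) *Let $q=p_a$ be an interior letter of a chosen chain $p_0,\dots,p_{a+b}$. Then $b(u,G\setminus q)$ is the same product with $U_{a+b}^{s,t}$ replaced by $(U_aU_b)^{s,t}$.*

(iii) *Let $G'$ be obtained from $G$ by removing $q$ and the letters linked to it. Then*
$$b(u,G\setminus q)=b(u,G)+\delta^{-1}b(u\setminus q,G').$$
*If $G$ is admissible, so is $G'$.*

*Proof.* If a letter both ends and starts a chosen chain, double it, at the cost of a factor $\delta^{-1}$. The chains are now disjoint. In each chain, commute $p_0$ forward to $p_1$, and then commute $p_2,p_3,\dots$ backward in turn. This makes the chain contiguous without splitting those already treated.

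There are $\binom{n-j}{j}$ ways to delete $j$ pairwise unlinked interior letters from a contiguous $n$-chain. Each gives $\delta^j$ times the alternating product of $n+1-2j$ factors. This proves the first assertion of (i), and the same count proves (ii). For the converse in (i), concatenate the alternating words and mark their interiors.

For (iii), split the sum defining $b(u,G)$ according to whether $q\in D$. The letters of $G'$ keep their frames in $u\setminus q$, and hence keep their links to one another. ∎

The Chebyshev corrections in $\beta_w$ are those of Dyer's formula for universal Coxeter groups [4]. For star reducible graphs, the next result corresponds to the recursion in [10, Theorem 4.6].

**Proposition 4.3.**

(i) *If $w\in W_c$, $t\in\mathcal L(w)$ and $s$ is adjacent to $t$, then in $TL(X)$ we have*
$$b_t\beta_w=\delta\beta_w,\qquad b_s\beta_w=\beta_{w^+}+\beta_{w^-}.$$

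(ii) *If $w\in W_r$, then $\beta_w=\theta(C'_w)$ in $TL(X)$. In $\mathcal H_\infty$, the element $\beta_w$ is the Kazhdan–Lusztig basis element indexed by $w$.*

*Proof.* (i) The initial letter $q$ of $w$ with label $t$ is not a middle, which gives the first formula.

The word $sw$ has at most one new gap, and that gap contains $q$. It equals $\{q\}$ exactly when $w^-$ is defined. In that case, the middles of $tw$ are the middles of $w$ that are not linked to $q$ in $sw$. By Lemma 4.2 (iii), we therefore have $b_s\beta_w=\beta_{sw}+\beta_{w^-}$ in all cases.

If $w^+$ is undefined, then $sw$ begins with a braid. The last letter of this braid is not a middle, since otherwise $w$ would contain a braid. So the interior of the braid is a run, and $\beta_{sw}=0$ in $TL(X)$ by Lemma 4.2 (i).

(ii) The first claim is clear for products of commuting generators. By (i) and (2), the elements $\beta_w$ and $\theta(C'_w)$ satisfy the same recursion, on either side. The claim follows by induction, using Lemma 3.3. The second claim is the first one applied to $X_\infty$. ∎

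## 5. Existence and uniqueness of Markov traces

In $F$, two distinct letters bounding an empty gap may be *fused* into one, producing a factor $\delta$. A necklace is *reduced* if no fusion is possible. Fusing creates no new empty gap, and the result does not depend on the order of the fusions. So the reduced necklaces form a basis of $F$. By $(\ast)$, a middle is never fused, so fusing preserves chains.

Let $M$ be the quotient of $F$ by the following relations on necklaces $C$:

(M) $C=\delta^{-1}(C\setminus p)$, if $p$ is single;

(B) $b(C,G)=0$, if $G$ is the interior of a braid.

By Lemma 4.2, the Markov traces on $TL(X)$ are the linear maps $M\to K$ that send the empty necklace to $1$. Each relation is a multiple of a relation on the reduced form of $C$, and expresses $C$ in terms of shorter necklaces.

A *core* is a reduced necklace with no single letter and no braid. The empty necklace is a core. Cores are closely related to the cyclically fully commutative elements of [3], where braids with $p_0=p_n$ appear as "bands".

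**Proposition 5.1.** *The cores form a basis of $M$.*

*Proof.* We argue as in the diamond lemma [2]. It suffices to show, by induction on length, that any two relations applied to a reduced necklace $C$ lead to the same combination of cores.

Two applications of (M) commute. So do (M) and (B), if the single letter is not on the braid. If it is on the braid, then $m(s,t)=3$ and the interior letter is single, so that (B) is itself an instance of (M).

Now let $P$ and $Q$ be braids. Relation (B) deletes only interior letters. So the two relations commute unless an interior letter $p$ of one braid, say $P$, lies on the other.

If $p$ is the only interior letter of both braids, both relations read $C=\delta^{-1}(C\setminus p)$. Otherwise, the two interiors lie in a common run of the set of all middles, and this run has at least two letters. So $P$ and $Q$ have the same labels $s,t$. We compare the terms of (B) in which $j$ letters are deleted.

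If the run is not closed, make its chain contiguous as in Lemma 4.2. For either braid, $\delta^{-j}(C\setminus D)$ is obtained by shortening this chain by $2j$ letters. The two relations therefore agree.

If the run is closed, write $C=(st)^ku$. For $j<k$, both braids give $(st)^{k-j}u$. For $j=k$, each gives $\delta^{-1}su$ or $\delta^{-1}tu$, and (M) takes both of these to $\delta^{-2}u$. ∎

**Corollary 5.2.** *Every $TL(X)$ has a Markov trace. It is unique if and only if each component of $X$ belongs to one of the series $A_n$, $B_n$, $D_n$, $E_n$, $F_n$, $H_n$, where $H_2=I_2(5)$.*

*Proof.* Existence follows from Proposition 5.1, and uniqueness means that there is no nonempty core. By [9, 19], the listed graphs are those for which $W_c$ is finite and all labels are at most $5$.

If $m(s,t)\ge6$, then $stst$ is a core. The words with no empty gap and no braid form a regular language. So if $W_c$ is infinite, the pumping lemma gives a nonempty word $u$ all of whose powers lie in this language. Then $u^2$ is a core.

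Conversely, let $u$ represent a nonempty core, and suppose that all labels are at most $5$. Each label in $u$ occurs at least twice, so an empty gap or a braid in $u^k$ would give one in the core. Thus every $u^k$ is a reduced word of an element of $W_c$, and $W_c$ is infinite. ∎

For a core $C$, let $\widehat C=b(C,G)$, where $G$ consists of all middles except one from each closed run. A different choice of omitted letters changes $\widehat C$ by terms $(b_s-b_t)h$ with $h$ involving neither $s$ nor $t$. These terms vanish in $M$ and under $\tau_\infty$.

Since $\widehat C$ is $C$ plus a combination of shorter necklaces, the $\widehat C$ also form a basis of $M$.

**Definition 5.3.** Let $\operatorname{tr}$ be the Markov trace on $TL(X)$ such that $\operatorname{tr}(\widehat C)=\tau_\infty(\widehat C)$ for every core $C$. Put $\langle h,h'\rangle=\operatorname{tr}(hh'^*)$.

The construction is invariant under reversal of words, so $\operatorname{tr}(h^*)=\operatorname{tr}(h)$. The form is therefore symmetric, and left multiplication by each $b_s$ is self-adjoint.

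The construction is also compatible with inclusions of full subgraphs. It thus gives a Markov trace on any tower of graphs. On the tower $E_n$ it is Green's trace, by the uniqueness in [12, Theorem 8.11].

**Lemma 5.4.** *For every word $u$ of length $l$, we have $(1+v^{-2})^{|S|}\operatorname{tr}(v^lb(u))\in\mathbb Z[v^2,v^{-2}]$.*

*Proof.* Rescale each necklace with $l$ letters and $k$ distinct labels by $v^l(1+v^{-2})^k$. After this rescaling, the following operations have coefficients in $\mathbb Z[v^2,v^{-2}]$:

- fusing two letters;
- deleting a single letter and multiplying by $\delta^{-1}$;
- deleting a middle that is not single, multiplying by $\delta^{-1}$, and fusing the ends of its frame.

Relations (M) and (B), and the expansions of the $\widehat C$, are built from these operations. So the value of $\operatorname{tr}$ on a rescaled necklace is a $\mathbb Z[v^2,v^{-2}]$-combination of values of $\tau_\infty$ on rescaled necklaces. These values lie in $\mathbb Z[v^2,v^{-2}]$, because $vb_s=T_s+1$. ∎

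## 6. Upper and lower bounds for the trace

Let $\mathcal C\subseteq\mathcal H_\infty$ consist of the combinations, with nonnegative coefficients in $K$, of products of generators and elements $U_n^{s,t}$ with $n\le m(s,t)-1$. This cone is closed under products and under $*$. By Lemma 4.2, it is generated by the $b(u,G)$ with $G$ admissible. By Proposition 3.1 (iv), $\tau_\infty$ is nonnegative on $\mathcal C$.

**Proposition 6.1.** *For $h\in\mathcal C$, we have $0\le\operatorname{tr}(h)\le\tau_\infty(h)$.*

*Proof.* It is enough to treat $h=b(C,G)$, where $C$ is a reduced necklace and $G$ is admissible. We use induction on the length of $C$, and then on the number of unmarked letters. In each case we assume that the earlier cases do not apply.

*Case 1: some run is the interior of a braid.* Then $\operatorname{tr}(h)=0$, by Lemma 4.2 (i).

*Case 2: some marked letter $p$ is single.* In an $n$-chain with $n\geq 3$, both labels occur at least twice. So $p$ is linked to no marked letter. By (M), the terms indexed by $D$ and $D\cup\{p\}$ cancel, and $\operatorname{tr}(h)=0$.

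*Case 3: some unmarked letter $p$ is single.* If $p$ were an end of a frame of a marked letter, that letter would be single too. So $G$ is admissible in $C\setminus p$, with the same links. Put $h'=b(C\setminus p,G)$. By induction,
$$0\le\operatorname{tr}(h)=\delta^{-1}\operatorname{tr}(h')\le v^{-1}\tau_\infty(h')=\tau_\infty(h).$$

*Case 4: there is an unmarked middle $q$ such that $G\cup\{q\}$ has no closed run.* By Lemma 4.2 (ii), $h$ is a product with a factor $(U_aU_b)^{s,t}$. We have $a,b\le m(s,t)-2$, because $G$ is admissible and Case 1 does not apply.

Expand this factor by (1), obtaining $h=\sum_c h_c$. Each $\tau_\infty(h_c)$ is nonnegative, by Proposition 3.1 (iv). On the other hand, $\operatorname{tr}(h)$ is the sum of the $\operatorname{tr}(h_c)$ over the truncation only. Each term of the truncation comes from an admissible marking: either the marking $G\cup\{q\}$ of $C$, or a marking of a shorter necklace. The result follows by induction.

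*Case 5: none of the above.* Then $C$ has no single letter, and $G$ consists of all middles except one from each closed run.

Suppose that $C$ had a braid. Its interior would lie in a run $R$ of the set of all middles. Then $G\cap R$ would be the interior of a chain with the same labels, at least as long as the braid. By admissibility, that chain would itself be a braid, as in Case 1.

So $C$ is a core and $h=\widehat C$. Hence $\operatorname{tr}(h)=\tau_\infty(h)$. ∎

If $w\in W_c$, every set $G$ of middles of $w$ is admissible. Repeated use of Lemma 4.2 (iii) gives $b(w,G)-\beta_w\in\mathcal C$. Hence
$$\langle b(w,G),h\rangle\ge\langle\beta_w,h\rangle\qquad\text{for all } h\in\mathcal C.\tag{3}$$

**Proposition 6.2.** *Let $x,y\in W_c$ with $x\le y$ and $d=\ell(y)-\ell(x)\le1$. Then $\langle\beta_x,\beta_y\rangle\ge\delta^{-d}$.*

*Proof.* We use induction on $d$, and then on $\ell(y)$. If $d=1$, write $x=y\setminus p$ as reduced words. The letter $p$ is not a middle of $y$, because $x$ has no empty gap. Let $G$ be the set of middles of $y$.

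The first three cases arise only when $d=1$.

*Case 1: $p$ is single in $y$.* Then $G$ is a set of middles of $x$. By (M) and (3),
$$\langle\beta_x,\beta_y\rangle=\delta^{-1}\langle\beta_x,b(x,G)\rangle\ge\delta^{-1}\langle\beta_x,\beta_x\rangle\ge\delta^{-1}.$$

*Case 2: $p$ can be commuted to the front of $y$.* Write $y=sx$. By (3),
$$\langle\beta_x,\beta_y\rangle=\delta^{-1}\langle b_s\beta_x,\beta_y\rangle\ge\delta^{-1}\langle\beta_y,\beta_y\rangle\ge\delta^{-1}.$$

*Case 3: there exists $s\in\mathcal L(x)\setminus\mathcal L(y)$.* Then the new gap of the word $sy$ is $\{p\}$. No chain in $sy$ is longer than a braid, so $G\cup\{p\}$ is admissible. Lemma 4.2 (iii) gives
$$b_s\beta_y=b(sy,G\cup\{p\})+b(x,G')$$
for a set $G'$ of middles of $x$. By Proposition 6.1 and (3),
$$\langle\beta_x,\beta_y\rangle=\delta^{-1}\langle\beta_x,b_s\beta_y\rangle\ge\delta^{-1}\langle\beta_x,\beta_x\rangle\ge\delta^{-1}.$$

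*Case 4: some $s\in\mathcal L(x)\cap\mathcal L(y)$ occurs only once in $y$.* Then $\beta_x=b_s\beta_{sx}$ and $\beta_y=b_s\beta_{sy}$. By (M), $\langle\beta_x,\beta_y\rangle=\langle\beta_{sx},\beta_{sy}\rangle$, and induction applies.

*Case 5: $x$ and $y$ both have reduced words beginning with $ts$, where $s,t$ are adjacent.* Apply as many left star reductions for $\{s,t\}$ as possible. Suppose that $x$ reaches $x_0$ after $a$ steps, and that $y$ reaches $y_0$ after $b$ steps. Then $1\le a,b\le m(s,t)-2$.

Proposition 4.3 (i) gives $\beta_x=\delta^{-1}U_a^{t,s}\beta_{x_0}$ and $\beta_y=\delta^{-1}U_b^{t,s}\beta_{y_0}$. Therefore
$$\langle\beta_x,\beta_y\rangle=\delta^{-1}\operatorname{tr}\big(\beta_{y_0}^*\,(U_aU_b)^{r,r'}\beta_{x_0}\big),$$
where $\{r,r'\}=\{s,t\}$ and $r\in\mathcal L(y_0)$.

By Proposition 6.1, each term of the truncation of (1) contributes a nonnegative amount. The term $U_{|a-b|}$ contributes $\langle\beta_{x'},\beta_{y'}\rangle$, where $x'$ and $y'$ result from the first $\min(a,b)$ reductions. Removing a common left descent preserves the Bruhat order, so $x'\le y'$ and induction applies.

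*Case 6: none of these cases applies, nor any of their right-handed versions.* Then $x$ and $y$ involve the same labels, and $\mathcal L(x)=\mathcal L(y)$ and $\mathcal R(x)=\mathcal R(y)$. Let $C$ be the reduced form of the necklace obtained by concatenating $x$ and $y^{-1}$. We show that $C$ is a core.

Before fusing, the necklace has the gaps of $x$ and of $y$, which are nonempty. For each label $s$ it also has two *outer* gaps. One joins the first letters labelled $s$ in $x$ and $y$, and is empty exactly when $s\in\mathcal L(y)$. The other joins the last such letters, and is empty exactly when $s\in\mathcal R(y)$.

If $s$ occurs once in each word, both outer gaps are nonempty, since Case 4 is excluded. If $s$ occurs once in $x$ and twice in $y$, at least one outer gap is nonempty, since Case 2 is excluded. Otherwise $s$ has a gap in each of $x$ and $y$. It follows that $C$ has no single letter, and that no two letters of the same word are fused.

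A nonempty outer gap contains a letter of $x$ and a letter of $y$. It can become a frame in $C$ only if these are its only letters and they are fused. This would put us in Case 5 or its right-handed version.

So the frames of $C$ are exactly those of $x$ and $y$. Since middles are not fused, every chain of $C$ lies in $x$ or in $y$. Thus $C$ is a core without closed runs, and the image of $\beta_x\beta_y^*$ in $F$ is a power of $\delta$ times $\widehat C$. Hence $\langle\beta_x,\beta_y\rangle=\tau_\infty(\beta_x\beta_y^*)$.

In $\mathcal H_\infty$, the element $\beta_x$ is a nonnegative combination of Kazhdan–Lusztig basis elements, in which $C'_x$ has coefficient $1$. The same holds for $y$. By Proposition 3.1 (iv),
$$\tau_\infty(\beta_x\beta_y^*)\ge\tau_\infty(C'_xC'_{y^{-1}})\ge v^{-d}\ge\delta^{-d}.\qquad∎$$

## 7. Proofs and applications

*Proof of Theorem 1.1.* Let $x,y\in W_r$. By Proposition 4.3 (ii), the quantity to be computed is $\langle\beta_x,\beta_y\rangle$. Propositions 6.1, 4.3 (ii) and 3.1 (iii) give
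$$0\le\langle\beta_x,\beta_y\rangle\le\delta_{x,y}+\tilde\mu_\infty(x,y)v^{-1}+O(v^{-2}).\tag{4}$$
For $x=y$, the theorem follows from (4) and Proposition 6.2.

Let $\nu(x,y)$ be the coefficient of $v^{-1}$ in $\langle\beta_x,\beta_y\rangle$. It remains to show that $\nu=\tilde\mu$. By (4), $\nu$ vanishes wherever $\tilde\mu_\infty$ does. By symmetry, assume that $d=\ell(y)-\ell(x)\ge0$. We use induction on $\ell(y)$ by means of star operations, in the manner of [11, 13].

If $d$ is even, then $\tilde\mu$ and $\tilde\mu_\infty$ both vanish at $(x,y)$.

Suppose that $d=1$. In both $W$ and $W(X_\infty)$, the relation $x<y$ means that a reduced word for $x$ is obtained by deleting a letter from one for $y$. If it holds, then $\nu(x,y)=1=\tilde\mu(x,y)$, by (4) and Proposition 6.2. If it fails, both $\tilde\mu$ and $\tilde\mu_\infty$ vanish.

Suppose that $d\ge3$. By Proposition 3.1 (ii), both $\tilde\mu$ and $\tilde\mu_\infty$ vanish unless $\mathcal L(y)\subseteq\mathcal L(x)$ and $\mathcal R(y)\subseteq\mathcal R(x)$. Assume these inclusions. Then $y$ is not a product of commuting generators, so it has a star reduction, say on the left.

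Write $y=sz=z^+$, where $t\in\mathcal L(z)$ is adjacent to $s$. Since $s\in\mathcal L(x)$,
$$\langle b_t\beta_x,\beta_z\rangle=\delta\langle\beta_x,\beta_z\rangle=\langle\beta_x,b_s\beta_z\rangle .$$
By Proposition 4.3 (i), this gives
$$\nu(x,y)=\nu(x^+,z)+\nu(x^-,z)-\nu(x,z^-).$$
The same identity holds for $\tilde\mu$, by Lemma 3.2. Every element on the right is shorter than $y$, and lies in $W_r$ by Lemma 3.3. This completes the induction. ∎

For a set $A$ of commuting generators, write $i(A)$ for their product and $b_A$ for $b_{i(A)}$.

*Proof of Theorem 1.2.* By [10, Theorem 6.3], the graphs in (iii) are exactly the connected simply laced graphs with $W_r=W_c$. So (iii) implies (ii) by Theorem 1.1, and clearly (ii) implies (i).

Suppose that $W_r\ne W_c$. Then some $w\in W_c$ has no star reduction and is not a product of commuting generators. Write $w=w_1\,i(\mathcal R(w))$ as a reduced product, and form the word
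$$g=w_1\,i(\mathcal R(w))\,w_1^{-1}.$$

Each gap of $g$ that does not lie in $w$ or in $w^{-1}$ joins the last letter of $w$ with some label $s\notin\mathcal R(w)$ to its mirror image. Such a gap is nonempty. If it had only one letter, that letter would belong to $i(\mathcal R(w))$, and $w$ would have a right star reduction. So $g$ is a reduced word of an involution in $W_c$.

A left star reduction of $g$ would involve the first letters with two given labels, and would therefore be a reduction of $w$. Thus $g$ has no star reduction.

Put $A=\mathcal L(g)=\mathcal R(g)$, and apply the same construction to $g$. We obtain $g'\in W_c$, longer than $i(A)$, such that
$$b_gb_{g^{-1}}=\delta^{|A|}b_{g'},\qquad A\subseteq\mathcal L(g')\cap\mathcal R(g').$$
Choose $a\in A$ and let $e=i(A\setminus\{a\})$. Every trace $\phi$ satisfies
$$\phi(b_gb_{(ag)^{-1}})=\delta^{-1}\phi(b_gb_{g^{-1}})=\delta^{|A|-1}\phi(b_{g'})=\phi(b_{g'}b_{e^{-1}}).$$
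But Proposition 3.1 (ii) gives $\tilde\mu(g,ag)=1$ and $\tilde\mu(g',e)=0$. So (i) fails. ∎

We now recall the definitions from [11, §2]. Put $\tilde t_w=\theta(\widetilde T_w)$, and let $\Lambda$ be the $\mathbb Z[v^{-1}]$-span of $\{\tilde t_w:w\in W_c\}$.

*Property B* asserts that the $\mathcal A$-form of $TL(X)$ has a symmetric bilinear form $(\ ,\ )$ for which left multiplication by each $b_s$ is self-adjoint, and
$$(\tilde t_x,\tilde t_y)\in\delta_{x,y}+v^{-1}\mathbb Z[v^{-1}]\qquad(x,y\in W_c).\tag{5}$$
The associated trace $h\mapsto(h,1)$ is a *generalized Jones trace* if it maps each $\theta(T_w)$ into $\mathbb Z[v^2,v^{-2}]$.

*Proof of Theorem 1.3.* (i) Put $(h,h')=(1+v^{-2})^n\langle h,h'\rangle$. By Lemma 5.4, this form takes values in $\mathcal A$, and its trace satisfies the condition on the $\theta(T_w)$.

For star reducible $X$, the elements $\theta(C'_w)$ with $w\in W_c$ form the canonical basis of $TL(X)$ [10, Theorem 4.6 (iv)]. In particular, they form a basis of $\Lambda$ and are congruent to the $\tilde t_w$ modulo $v^{-1}\Lambda$. So (5) follows from Theorem 1.1.

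(ii) Suppose that $X$ has Property B. In both cases, let $t$ be the centre of the star.

First let the leaves be $s$ and a set $A$ of three vertices, where $m(s,t)=3$ and $m(a,t)\ge4$ for $a\in A$. Put
$$w=i(A)\,t\,i(A)\,s,\qquad z=i(A)\,s,\qquad h=b_A\tilde t_tb_Ab_s .$$
Expand each generator in $h$ as $b_r=\tilde t_r+v^{-1}$. Every resulting word is reduced and fully commutative, so $h\in\tilde t_w+v^{-1}\Lambda$. Likewise $b_z\in\tilde t_z+v^{-1}\Lambda$. Therefore
$$(h,b_z)=O(v^{-1}),\qquad (b_z,b_z)=1+O(v^{-1}).\tag{6}$$

Since $b_s\tilde t_tb_s=-v^{-2}b_s$, we have $b_sh=-v^{-2}\delta^3b_z$. Hence
$$(h,b_z)=\delta^{-1}(h,b_sb_z)=\delta^{-1}(b_sh,b_z)=-(1+v^{-2})^2(b_z,b_z),$$
which contradicts (6).

Now let all labels be $3$, and let the leaves be $s$, $r$ and a set $A$ of four vertices. Put
$$w=i(A)\,tsrt\,i(A),\qquad z=i(A)\,sr,\qquad h=b_A\tilde t_{tsrt}b_A .$$
Then (6) holds for the same reason. The defining relations give
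$$b_s\tilde t_t\tilde t_s=-v^{-1}b_sb_t,\qquad b_rb_t\tilde t_r\tilde t_t=-v^{-1}b_r .$$
So $b_sb_r\tilde t_{tsrt}=v^{-2}b_sb_r$, and $b_sb_rh=v^{-2}\delta^4b_z$. Hence
$$(h,b_z)=\delta^{-2}(b_sb_rh,b_z)=(1+v^{-2})^2(b_z,b_z),$$
which again contradicts (6). ∎

**Remark 7.1.** By Theorem 1.1, the form $\langle\ ,\ \rangle$ is nondegenerate on the span of $\{\beta_w:w\in W_r\}$. In particular, $\operatorname{tr}$ is nondegenerate for every star reducible graph. We do not decide whether it is nondegenerate in general, and we do not classify the graphs with Property B.

**Example 7.2.** Theorem 1.1 cannot be extended to all $x\in W_r$ and $y\in W_c$, even by changing the trace. Take the star with centre $t$, a leaf $s$ with $m(s,t)=3$, and a set $A$ of two leaves with $m(a,t)=4$. Let $x=i(A)s$ and $y=i(A)\,t\,i(A)\,s$. The element
$$C'_{i(A)}C'_tC'_x-\delta C'_x=C'_{i(A)}\widetilde T_tC'_x+(v^{-1}+v^{-3})C'_x$$
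is bar invariant and satisfies the degree conditions defining $C'_y$. So it equals $C'_y$, and $\mu(x,y)=1$.

However, $b_s\theta(C'_y)=0$ and $b_s\theta(C'_x)=\delta\,\theta(C'_x)$. So every trace on $TL(X)$ vanishes on $\theta(C'_xC'_{y^{-1}})$.

**Example 7.3.** Let $X$ be the pentagon with generators $s_0,\dots,s_4$ in cyclic order. This graph is star reducible but not bipartite. Take $x=s_1s_3$ and $y=s_1s_3s_2s_4s_0s_1s_3$. After four fusions, the necklace of $b_xb_{y^{-1}}$ consists of five single letters. So
$$\operatorname{tr}(b_xb_{y^{-1}})=\delta^4\delta^{-5}=\delta^{-1},$$
and Theorem 1.1 gives $\mu(x,y)=1$.
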